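\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\kb}{\overline{k}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
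\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Chords and tangents over function fields]{Chords, tangents and rational points on cubic hypersurfaces over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short geometric proof is given of the Hasse principle and weak approximation for non-singular cubic forms in eight or more variables, over any global function field of characteristic greater than $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be the function field of a curve over $\FF_q$, and suppose that $X\subset\PP_K^{n-1}$ is cut out by a non-singular cubic form. Lang--Tsen theory supplies a $K$-point once $n\geq 10$. With fewer variables there can be local obstructions, and one would like to know that $X(K)$ is dense in $\prod_v X(K_v)$ whenever they are absent.

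Over $\FF_q(t)$, in characteristic greater than $3$, Lee \cite{lee} used the circle method to prove this for $n\geq 14$. Browning and Vishe \cite[Thm.~1.2]{BV} reached $n\geq 8$. Their proof combines a double Kloosterman refinement, Deligne's Riemann hypothesis for twisted $L$-functions of hyperplane sections, and a long analysis of exponential sums with square-full moduli. Our purpose is to give a simpler proof of their theorem. It works equally well over any base curve.

\begin{theorem}\label{t:main}
Suppose that $K$ is a global function field of characteristic greater than $3$ and that $n\geq 8$. Then the Hasse principle and weak approximation hold for every non-singular cubic hypersurface $X\subset\PP_K^{n-1}$.
\end{theorem}

Apart from basic algebraic geometry, the proof uses only the classical results listed in \S\ref{s:tools}, the deepest being the Lang--Weil estimate. It is qualitative, and does not recover the asymptotic formula for points of bounded height that is also obtained in \cite{BV}.

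The closest geometric work is that of Tian \cite{tian}, who proves the Hasse principle for $n\geq 6$ in characteristic at least $7$. Tian and Zhang \cite{TZ} obtain weak approximation for $n\geq 12$ in the same characteristics. They also treat places of good reduction with at least $11$ elements in the residue field, improving on Hu \cite{hu}. These results leave out characteristic $5$ for the Hasse principle, and approximation at bad places when $8\leq n\leq 11$.

We take our overall plan from \cite{tian}, where it is adapted from de Jong, He and Starr \cite{dJHS}. One links a point to its conjugate in order to find a geometrically irreducible family of points. One then applies Lang--Weil and descends through a tower of quadratic extensions. This kind of descent is due to Swinnerton-Dyer \cite{swd} and is also used in \cite{hu,TZ}. In \cite{tian} the family is found through a case analysis of semistable models, deformation of reducible curves, a monodromy argument, and weak approximation for cubic surfaces over $K\overline{\FF}_q$. None of these is needed here, and we never examine a singular fibre.

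\medskip

Two observations take their place. Let $L=K\overline{\FF}_q$. The first is that $X$ contains a line over $L$, and that this makes a certain tangent construction, defined over $K$, factor through an affine space over $L$. Drawing a straight line in that affine space, in \S\ref{s:path}, we join a point of $X(L)$ to its Frobenius conjugate without leaving a prescribed neighbourhood of the given local points.

The second observation concerns the space of solutions with bounded poles. This space is singular at solutions whose coordinates have common zeros, and such solutions arise at the ends of our path. In \S\ref{s:cone} we read off the tangent cone from Taylor's formula and find that it is integral, under mild hypotheses. Only one component can then pass through the solution. In \S\ref{s:return} we arrange these hypotheses using Koll\'ar's unirational parameterisation \cite{kollar}, and so obtain a component that is fixed by Frobenius. Each of the two observations rests on the inequality $n-2>2+3$, which explains the number of variables.

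\section{Background on function fields}

\subsection{Notation}\label{s:notation}

Let $k=\FF_q$ be the field of constants of $K$. Then $L=K\otimes_k\kb$ is the function field of a smooth projective curve $C$ over $\kb$, of genus $g$, say. Let $\sigma$ be the Frobenius automorphism of $L/K$ and put $K^{(j)}=K\otimes_k\FF_{q^{2^j}}$ for $j\geq 0$.

Throughout, $S$ is a finite non-empty set of places of $K$. We use the same letter for the set of points of $C$ above these places. If $E$ is $L$ or $K^{(j)}$, then $E_S$ is the product of the completions of $E$ above $S$. Thus $K_S\subset K_S^{(1)}\subset\dots\subset L_S$, and $\sigma$ extends to a continuous automorphism of $L_S$ fixing $K_S$.

For $w\in C$, we define $\ord_w$ of a vector or polynomial to be the least order of its coefficients. We write $\pi$ for a uniformiser at the point under discussion, and $A_w$ for the multiplicity of $w$ in a divisor $A$. A \emph{ball} is a set
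\begin{equation}\label{eq:ball}
\cB=\{\z\in L_S^r:\ \ord_w(\z-\y_S)\geq N\text{ for all }w\in S\},
\end{equation}
whose centre $\y_S$ belongs to $K_S^r$. It is stable under $\sigma$. Its \emph{modulus} is the divisor $D=N\sum_{w\in S}w$. For a divisor $A$ supported outside $S$, let
$$
V(\cB,A)=\{\z\in L^r\cap\cB:\ \ord_w\z\geq -A_w\text{ for all }w\notin S\}.
$$
We call $A$ \emph{admissible} for $\cB$ if it is $\sigma$-invariant and $V(\cB,A)$ meets $K^r$. In this case $V(\cB,A)$ is a translate of $H^0(C,\cO(A-D))^r$ by a vector in $K^r$. It is therefore an affine space defined over $k$, whose $\FF_{q^{2^j}}$-points have coordinates in $K^{(j)}$. As $K$ is dense in $K_S$, any divisor supported outside $S$ can be enlarged to an admissible one.

\subsection{Some classical results}\label{s:tools}

We shall use the following facts.

\begin{itemize}
\item[(F1)] \emph{The implicit function theorem.} Let $E$ be a complete discretely valued field. A morphism of smooth $E$-varieties which is smooth at an $E$-point has a local section through that point, given by convergent power series over $E$. Moreover, if $V'$ is a dense Zariski open subset of a smooth $E$-variety $V$, then $V'(E)$ is dense in $V(E)$.

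\item[(F2)] \emph{Weak approximation for rational varieties.} If $E$ is $L$ or $K^{(j)}$, and $V$ is a smooth variety which is $E$-birational to an affine space, then $V(E)$ is dense in $V(E_S)$.

\item[(F3)] \emph{The theorems of Tsen and Lang} (see \cite{greenberg}). Forms of degrees $d_1,\dots,d_r$ over $L$, in more than $d_1+\dots+d_r$ variables, have a common non-trivial zero. A quadratic form in at least five variables over a completion of $K^{(j)}$ has a non-trivial zero.

\item[(F4)] \emph{Riemann--Roch.} A line bundle of degree at least $2g$ on $C$ is generated by its global sections, and its $H^1$ vanishes.

\item[(F5)] \emph{The Lang--Weil estimate} \cite{LW}. A geometrically irreducible variety over $\FF_q$ has a point over every finite extension of sufficiently large degree.
\end{itemize}

\section{Cubic hypersurfaces: chords and tangents}\label{s:chords}

In this section $E$ is any field of characteristic greater than $3$, and $X\subset\PP_E^{n-1}$ is defined by a non-singular cubic form $F$, with $n\geq 8$. Let $\hX$ be the affine cone over $X$ with the origin removed. We write $x=[\x]$ for the point of $X$ below $\x\in\hX$. Let $T$ be the symmetric trilinear form with $F(\x)=T(\x,\x,\x)$, and put
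$$
\ell_\x(\h)=T(\x,\x,\h),\qquad Q_\x(\h)=T(\x,\h,\h),\qquad \TT_\x=\ker\ell_\x.
$$
Then
\begin{equation}\label{eq:taylor}
F(\x+\h)=F(\x)+3\ell_\x(\h)+3Q_\x(\h)+F(\h).
\end{equation}
Non-singularity says that $\ell_\x\neq 0$ for $\x\neq\0$. In particular the Gauss map $x\mapsto[\ell_\x]$ is a finite morphism.

For zeros $\x,\y$ of $F$, and for $\h\in\TT_\x$, define
$$
\x\circ\y=\ell_\y(\x)\,\x-\ell_\x(\y)\,\y,\qquad
\tau(\x,\h)=F(\h)\,\x-3Q_\x(\h)\,\h.
$$
By \eqref{eq:taylor} these are again zeros of $F$, over any $E$-algebra. They give the third point of $X$ on a chord and on a tangent line, when the line does not lie in $X$. Note that $\y\circ\x=-\x\circ\y$. If $\x\in\hX(E)$, then $B\nabla F(\x)$ runs over all of $\TT_\x$ as $B$ runs over the alternating $n\times n$ matrices. We set
$$
\tau_B(\x)=\tau(\x,B\nabla F(\x)).
$$

\subsection{Lines through a general point}

The next result is classical (compare \cite[Lemma~1]{hooley} for the first part). We include a proof to cover positive characteristic.

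\begin{lemma}\label{l:general}
There is a dense open set $X^\circ\subset X$ whose geometric points $x$ have the following properties.
\begin{itemize}
\item[(i)] The bilinear form $T(\x,\cdot,\cdot)$ is non-degenerate.
\item[(ii)] No other point of $X$ has the same tangent hyperplane as $x$.
\item[(iii)] On any complement to $\x$ in $\TT_\x$, the form $Q_\x$ is non-degenerate, and $Q_\x$ and $F$ have independent differentials at each non-trivial common zero.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $E$ is algebraically closed, since an open set can be replaced by the intersection of its conjugates.

Suppose that (i) fails everywhere. On a dense open subset of $\hX$ we can then find a regular, nowhere vanishing $\y=\y(\x)$ with $T(\x,\y,\cdot)=0$. Differentiating along $\h\in\TT_\x$ and evaluating at $\y$ gives $T(\h,\y,\y)=0$. Hence $\ell_\y=-c^2\ell_\x$ for some scalar $c$, and so $\ell_{\y\pm c\x}=\ell_\y+c^2\ell_\x=0$. This forces $\y\pm c\x=\0$ for both signs, whence $\y=\0$. Thus (i) holds on a dense open set.

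Let $X^*$ be the image of the Gauss map, a hypersurface. Remove from $X^*$ its singular locus and the images of the points where (i) fails, and let $X^\circ$ be the preimage of what remains. For $x\in X^\circ$, the differential $\h\mapsto 2T(\x,\h,\cdot)$ carries $\TT_\x$ isomorphically onto the space of linear forms vanishing at $\x$. This space must be the tangent space at $\ell_\x$ to the cone over $X^*$. So $[\ell_\x]$ determines $x$, which is (ii).

The first claim in (iii) follows from (i), because $\TT_\x$ is the orthogonal complement of the isotropic vector $\x$. Let $\h$ be a non-trivial common zero. Both $T(\x,\h,\cdot)$ and $\ell_\h$ vanish at $\x$, so a dependence between the differentials would give a non-trivial relation
$$
a\ell_\x+2bT(\x,\h,\cdot)+c\ell_\h=0.
$$
By (i) we may take $c=1$. But then $\h+b\x\in\hX$ satisfies $\ell_{\h+b\x}=(b^2-a)\ell_\x$, contrary to (ii).
\end{proof}

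By (iii), the lines on $X$ through $x\in X^\circ$ form a family of dimension $n-5$. Also $F$ does not vanish identically on the irreducible quadric $Q_\x=0$ in $\TT_\x$. Hence the tangent hyperplane section $H_x=X\cap\PP(\TT_\x)$ is geometrically integral, with a double point at $x$. Projection from $x$ is birational on $H_x$, with inverse induced by $\tau(\x,\cdot)$.

\subsection{Nodal plane sections}\label{s:nodal}

Let $Y$ be the variety of triples $(\x,\e,\f)$ such that $x\in X^\circ$ and
$$
\e,\f\in\TT_\x,\qquad Q_\x(\e)=Q_\x(\f)=0,\qquad T(\x,\e,\f)F(\e)F(\f)\neq 0.
$$
The projection $Y\to\hX$ is smooth. For $x\in X^\circ$, its fibre $Y_\x$ is a dense open subset of the product of two copies of the quadric $Q_\x=0$ in $\TT_\x$. Thus $Y$ is smooth and geometrically irreducible. If $E$ is $L$, or a completion of some $K^{(j)}$, then (F3) gives the quadric a smooth $E$-point. In these cases $Y_\x$ is $E$-birational to an affine space, and has $E$-points, for every $\x\in\hX(E)$ above $X^\circ$.

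To a point of $Y$ we attach
$$
\gamma(r)=\frac{\tau(\x,\e+r\f)}{F(\e)},\qquad \kappa=-\frac{F(\e)}{F(\f)}.
$$

\begin{lemma}\label{l:nodal}
We have $\gamma(0)=\x$, and the morphism $\PP^1\to X$ defined by $\gamma$ also sends $\infty$ to $x$. If $r_1,r_2$ are distinct and non-zero, then $\gamma(r_1)\circ\gamma(r_2)$ is a non-zero multiple of $\gamma(\kappa/(r_1r_2))$.
\end{lemma}

\begin{proof}
The vectors $\x,\e,\f$ are independent, and $F(\e)\gamma(r)$ has coordinates
$$
\bigl(F(\e+r\f),\ -br,\ -br^2\bigr),\qquad b=6T(\x,\e,\f),
$$
with respect to them. This gives the first assertion. It also shows that $\gamma$ parameterises an irreducible plane section of $X$ with a node at $x$. The chord through $[\gamma(r_1)]$ and $[\gamma(r_2)]$ misses the node, so it meets the curve at the roots of a polynomial $F(\e+r\f)+c_1r+c_2r^2$. The product of these roots is $\kappa$.
\end{proof}

\subsection{A parameterisation attached to a point}

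The following construction is Koll\'ar's \cite{kollar}, building on work of Segre and Manin. One draws a line through $x$, applies the tangent construction at the two residual points, and takes the chord through the results.

Let $\bu=(\bv,B_0,B_1)\in\AA^m$ consist of a vector and two alternating matrices. For $\x\in\hX$ we have $F(r\x+\bv)=ar^2+br+c$, where $a=3\ell_\x(\bv)$, $b=3Q_\x(\bv)$ and $c=F(\bv)$. With $s^2=b^2-4ac$, put
$$
\z_\pm=(-b\pm s)\x+2a\bv,\qquad B_\pm=bB_0\pm sB_1,
$$
so that $F(\z_\pm)=0$, and let
$$
\Psi(\x,\bu)=s\cdot\bigl(\tau_{B_+}(\z_+)\circ\tau_{B_-}(\z_-)\bigr).
$$
This is a zero of $F$ and is even in $s$. Hence it is a polynomial in $\x$, $\bu$ and the coefficients of $T$. It is homogeneous in $\x$ and in $\bu$.

\begin{lemma}\label{l:psi}
Let $\x\in\hX(E)$.
\begin{itemize}
\item[(i)] The polynomial $\Psi(\x,\cdot)$ is non-zero, and the rational map $\AA^m\dashrightarrow X$ that it defines is smooth on a dense open set.
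\item[(ii)] If $E$ is a completion of $K$ and $x\in X^\circ$, then $\Psi(\x,\bu)$ is a non-zero multiple of $\x$ for some $\bu\in E^m$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may take $E$ to be algebraically closed. As polynomials in $\bv$, both $a$ and $b$ are non-zero. So is $b^2-4ac$, since the irreducible cubic $c$ cannot divide $b^2$. The lines joining $x$ to other points of $X\setminus X^\circ$ do not fill $\PP^{n-1}$. Thus, for general $\bv$, the numbers $a,b,s$ are non-zero and $z_\pm$ are distinct points of $X^\circ$.

Fix such a $\bv$. Then $B_+$ and $B_-$ vary independently, and $B_\pm\mapsto[\tau_{B_\pm}(\z_\pm)]$ is a generically smooth map to $H_{z_\pm}$. It remains to show that the chord map $H_{z_+}\times H_{z_-}\dashrightarrow X$ is defined and smooth somewhere.

Take general points $[\ba_\pm]\in H_{z_\pm}$. The forms $\ell_{\z_+},\ell_{\z_-}$ are independent by Lemma~\ref{l:general}(ii). The Gauss image of $H_{z_\pm}$ has dimension $n-3>2$, so all four forms $\ell_{\z_\pm},\ell_{\ba_\pm}$ are independent. Moreover $\ell_{\ba_\pm}(\ba_\mp)\neq 0$, because $H_{z_\mp}$ spans its hyperplane. We may therefore rescale so that $\ba_++\ba_-\in\hX$. The two tangent spaces $\TT_{\z_\pm}\cap\TT_{\ba_\pm}$ together span $E^n$. Hence every first order deformation of $\ba_++\ba_-$ in $\hX$ is a sum $\ba_+'+\ba_-'$ of deformations of $\ba_\pm$ in the cones over $H_{z_\pm}$. Since $F(\ba_+'+\ba_-')=0$, this sum is a unit multiple of $\ba_+'\circ\ba_-'$. So the chord map has surjective differential, proving (i).

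For (ii), note that $b^2-4ac$ is a non-zero square if $\bv\in\TT_\x$ and $Q_\x(\bv)\neq 0$. It remains so for nearby $\bv\in E^n$, and we choose one of these which is general in the above sense. Then $z_\pm\in X^\circ(E)$. By \S\ref{s:nodal} there are $E$-rational $\e_\pm\in\TT_{\z_\pm}$ with $Q_{\z_\pm}(\e_\pm)=0$ and $F(\e_\pm)\neq 0$. Choose $B_\pm$ so that $B_\pm\nabla F(\z_\pm)=\e_\pm$. Then $\tau_{B_\pm}(\z_\pm)=F(\e_\pm)\z_\pm$, and the third point on the chord is $x$.
\end{proof}

\section{Joining a point to its conjugate}\label{s:path}

From now on $X$ is as in Theorem \ref{t:main}. The aim of this section is the following result.

\begin{lemma}\label{l:path}
Let $\cU\subset\hX(L_S)$ be an open set which meets $\hX(K_S)$. Then there exists $\x(\lambda)\in L[\lambda]^n$ such that $\x(1)=\sigma\x(0)$ and $\x(\lambda)\in\cU$ for every $\lambda\in\kb$.
\end{lemma}

\subsection{Factoring through affine space}

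Define a $K$-morphism $\rho:Y\to\hX$ by $\rho(\x,\e,\f)=\gamma(\kappa)$. It is classical that a cubic containing a line has a rational double cover (see \cite[App.~B]{CG}). The point of the next proof is that $\rho$ is insensitive to the square root needed to lift $\x$ to this cover.

\begin{lemma}\label{l:factor}
There exist a dense open set $Y'\subset Y$ and $L$-morphisms $\alpha:Y'_L\to\AA_L^l$ and $\beta:\AA_L^l\to\AA_L^n$, for some $l$, such that $F(\beta)=0$ and $\beta\alpha=\rho$.
\end{lemma}

\begin{proof}
By (F3) and Lemma \ref{l:psi}(i) there is a point $p_0\in X^\circ(L)$. Since $n-2>2+3$, a second application of (F3) gives a common non-trivial zero $\p_1$ of $Q_{\p_0}$ and $F$, on a complement to $\p_0$ in $\TT_{\p_0}$. The line $p_0p_1$ lies in $X$.

For an $L$-algebra $E$ and $\delta\in E$, let $R=E[s]/(s^2-\delta)$, with conjugation $s\mapsto-s$. Given $c\in E$, $r\in R$ and alternating matrices $B,B'$ over $R$, put
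$$
\ba=\tau_{B'}\bigl(\tau_B(\p_0+r\p_1)\bigr),\qquad
\beta(\delta,c,r,B,B')=cs\cdot(\ba\circ\overline{\ba}).
$$
The latter is a zero of $F$ and is fixed by conjugation. Writing $r,B,B'$ in the basis $1,s$, we obtain a polynomial map $\beta:\AA^l_L\to\AA^n_L$.

Now take $E=L(Y)$ and let $(\x,\e,\f)$ be the generic point of $Y$. It suffices to show that $\gamma(\kappa)\in\beta(E^l)$. Indeed, a preimage is a rational map $\alpha$, and we can take $Y'$ to be the intersection of the conjugates of its domain.

Write $\ell_{\p_0+r\p_1}(\x)=c_0+2c_1r+c_2r^2$. The $c_i$ are linear forms in $\x$, and $c_0,c_2$ are independent by Lemma \ref{l:general}(ii). Hence $\delta=c_1^2-c_0c_2$ is a non-zero quadratic form in $\x$. As $\x$ is generic on $\hX$, we have $c_2\neq0$ and $\delta\neq 0,1$ in $E$. In particular $R$ is a field or a product of two fields, and $s$ and $1\pm s$ are units. Take $r=(s-c_1)/c_2$ and $\p=\p_0+r\p_1$. Then $\ell_\p(\x)=0$, so we can choose $B$ with $B\nabla F(\p)=\x$. This gives
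$$
\z:=\tau_B(\p)=-3Q_\p(\x)\,\x.
$$

We claim that $Q_\p(\x)$ is a unit. Otherwise $x$ would lie on a line of $X$ meeting $p_0p_1$. But all except finitely many points of $p_0p_1$ belong to $X^\circ$, and the lines through one such point sweep out a set of dimension $n-4$. The lines through each remaining point lie in a hyperplane section. Altogether these lines sweep out a set of dimension at most $n-3$, which cannot contain the generic point of $X$.

So $\z$ is a unit multiple of $\x$, and we can choose $B'$ with
$$
B'\nabla F(\z)=(1+s)\e+(1-s)\f.
$$
Then $\ba$ and $\overline{\ba}$ are unit multiples of $\gamma(r_1)$ and $\gamma(1/r_1)$, where $r_1=(1-s)/(1+s)$. By Lemma \ref{l:nodal}, the vector $s\cdot(\ba\circ\overline{\ba})\in E^n$ is a non-zero multiple of $\gamma(\kappa)$. A suitable choice of $c$ finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:path}}

We first check that $\rho(Y'(K_S))$ is dense in $\hX(K_S)$. By \S\ref{s:nodal}, any $\x$ above a point of $X^\circ(K_S)$ lifts to some $(\x,\e,\f)\in Y(K_S)$, and
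$$
\rho(\x,\e,\f/\ve)=\gamma(\ve^2\kappa)\to\x
$$
as $\ve\to 0$ in $K_S^*$. The density now follows from (F1).

Each point $\rho(\eta)=\beta(\alpha(\eta))$, with $\eta\in Y'(K_S)$, is a limit of points of $\beta(L^l)$. Hence every point of $\hX(K_S)$ is a limit of points of $\hX(L)$. The same is true for $Y$. Indeed, suppose that $\eta\in Y(K_S)$ lies above $\x$, and take $\x'\in\hX(L)$ close to $\x$. By (F1) the fibre $Y_{\x'}$ has an $L_S$-point close to $\eta$. By \S\ref{s:nodal} and (F2), it then has an $L$-point close to $\eta$.

Now fix $\eta\in Y'(K_S)$ with $\rho(\eta)\in\cU$, and take $\eta'\in Y'(L)$ close to $\eta$. Since $\sigma\eta=\eta$, the conjugate $\sigma\eta'$ is also close to $\eta$. Put
$$
\x(\lambda)=\beta\bigl((1-\lambda)\alpha(\eta')+\lambda\alpha(\sigma\eta')\bigr).
$$
By the ultrametric inequality, the argument of $\beta$ is close to $\alpha(\eta)$, uniformly in $\lambda\in\kb$. Thus $\x(\lambda)\in\cU$ for all such $\lambda$, if $\eta'$ is close enough to $\eta$. Finally $\x(1)=\rho(\sigma\eta')=\sigma\rho(\eta')=\sigma\x(0)$, because $\rho$ is defined over $K$.\qed

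\section{Local structure of the space of solutions}\label{s:cone}

We assume henceforth that $S$ is so large that, at every $w\notin S$, the form $F$ has integral coefficients and its reduction defines a non-singular cubic $X_w$. The results of \S\ref{s:chords} apply to each $X_w$.

Let $\cB$ be a ball \eqref{eq:ball} with centre $\y_S\in\hX(K_S)$ and modulus $D$. For $w\in S$ put $\nu_w=\ord_w\ell_{\y_S}$. We take $N$ so large that
\begin{equation}\label{eq:small}
\ord_w\ell_\z=\nu_w,\qquad \ord_wQ_\z(\h)\geq N+\nu_w,\qquad \ord_wF(\h)\geq N+\nu_w,
\end{equation}
whenever $w\in S$, $\z\in\cB$ and $\ord_w\h\geq N$. Put $D'=\sum_{w\in S}(N+\nu_w)w$, and let $A$ be admissible for $\cB$. Expanding about $\y_S$ by \eqref{eq:taylor}, we see that $F$ defines a morphism of affine spaces over $\kb$,
$$
F:V(\cB,A)\to H^0(C,\cO(3A-D')).
$$
Let $M(A)$ be the fibre above $0$. It is defined over $k$.

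A solution $\z\in M(A)$ has an effective \emph{base divisor}
$$
G=\sum_{w\notin S}(A_w+\ord_w\z)\,w.
$$
Let $\cT\subset\cO(A-D)^n$ be the kernel of $\ell_\z$, and let
$$
\cT'=\cT(-G)+(\cT\cap L\z)
$$
be the subsheaf of sections which are proportional to $\z$ along $G$.

\begin{definition}
We call $\z$ \emph{good} if $H^1(C,\cT')=0$ and $[\z]$ reduces to a point of $X_w^\circ$ at every $w$ in the support of $G$.
\end{definition}

\begin{lemma}\label{l:unique}
A good solution lies on only one irreducible component of $M(A)$.
\end{lemma}

\subsection{A pair of congruences}

The proof needs a dimension count of a kind familiar from the theory of jet schemes (compare \cite{ISW,mustata}).

\begin{lemma}\label{l:jets}
Let $e\geq 1$, and let $Q,P$ be forms of degrees $2,3$ in $r\geq 6$ variables over $\kb[\pi]/(\pi^e)$. Suppose that, modulo $\pi$, the form $Q$ is non-degenerate and $Q,P$ have independent differentials at each non-trivial common zero. Then the congruences $Q(\h)\equiv P(\h)\equiv 0\bmod{\pi^e}$ define an integral subscheme $J\subset\AA_{\kb}^{re}$ of codimension $2e$.
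\end{lemma}

\begin{proof}
For $0\leq j<e$, let $J_j$ be the part of $J$ on which $\h=\pi^j\h'$ with $\h'\not\equiv\0\bmod\pi$. There the congruences become
$$
Q(\h')\equiv 0\bmod{\pi^{e-2j}},\qquad P(\h')\equiv 0\bmod{\pi^{e-3j}},
$$
where a congruence with non-positive exponent is vacuous. The Jacobian matrix of these equations is block triangular and has full rank, by hypothesis. Hence $J_j$ has codimension at least
$$
rj+(e-2j)+(e-3j)=2e+(r-5)j,
$$
which exceeds $2e$ if $j\geq 1$. The origin also has codimension greater than $2e$.

As $J$ is defined by $2e$ equations, it follows that $J_0$ is dense in $J$. But $J_0$ is an iterated affine bundle over the punctured cone on a smooth complete intersection of positive dimension. It is therefore smooth and irreducible, of codimension $2e$. So $J$ is an irreducible, generically reduced complete intersection, and hence is integral.
\end{proof}

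\subsection{Proof of Lemma \ref{l:unique}}

Write the points of $V=V(\cB,A)$ as $\z+\h$, with $\h\in H^0(C,\cO(A-D))^n$. Put $W_i=H^0(C,\cO(3A-D'-iG))$, so that $W_2\subset W_1\subset W_0$. Then $M(A)$ is given by
$$
3\ell_\z(\h)+3Q_\z(\h)+F(\h)=0.
$$
By \eqref{eq:small} and the definition of $G$, the three terms lie in $W_2$, $W_1$ and $W_0$, respectively. Consider this equation in $W_0$, in $W_0/W_2$ and in $W_0/W_1$, and keep the terms of lowest degree in $\h$. We find that the tangent cone to $M(A)$ at $\z$ is a closed subscheme of the scheme $\Gamma$ defined by
\begin{equation}\label{eq:cone}
\ell_\z(\h)=0,\qquad Q_\z(\h)\in W_2,\qquad F(\h)\in W_1.
\end{equation}
We shall show that $\Gamma$ is integral, of codimension at least $\dim W_0$.

The map of sheaves $\ell_\z:\cO(A-D)^n\to\cO(3A-D'-2G)$ is surjective. On $S$ this follows from \eqref{eq:small}, and elsewhere good reduction gives $\ord_w\ell_\z=2\ord_w\z$. Since $\cT/\cT'$ has finite support and $H^1(C,\cT')=0$, we have $H^1(C,\cT)=0$. So the first condition in \eqref{eq:cone} defines the linear space $H^0(C,\cT)$, of codimension $\dim W_2$. The vanishing of $H^1(C,\cT')$ also makes the linear map
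\begin{equation}\label{eq:restrict}
H^0(C,\cT)\to\bigoplus_{G_w>0}\cT_w/\cT'_w
\end{equation}
surjective.

Fix $w$ with $e=G_w>0$, and let $\z'$ be a multiple of $\z$ with $\ord_w\z'=0$. The kernel of $\ell_{\z'}$ on $\cO_w^n$ has the form $\cO_w\z'\oplus\Lambda$, with $\Lambda$ free of rank $n-2$. For $\h\in\cT_w$ write $\pi^{A_w}\h=c\z'+\h'$, where $\h'\in\Lambda$. The map $\h\mapsto\h'$ identifies $\cT_w/\cT_w'$ with $\Lambda/\pi^e\Lambda$. Moreover,
$$
Q_{\z'}(c\z'+\h')=Q_{\z'}(\h'),\qquad F(c\z'+\h')=3cQ_{\z'}(\h')+F(\h').
$$
At $w$, the last two conditions in \eqref{eq:cone} therefore amount to the equations
$$
Q_{\z'}(\h')\equiv F(\h')\equiv 0\bmod{\pi^e}.
$$
By Lemmas \ref{l:general}(iii) and \ref{l:jets}, these define an integral scheme of codimension $2e$.

Thus $\Gamma$ is the scheme-theoretic preimage under \eqref{eq:restrict} of a product of integral $\kb$-schemes. It is integral, of codimension
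$$
\dim W_2+2\deg G\geq\dim W_0.
$$
On the other hand, $M(A)$ is cut out by $\dim W_0$ equations, so its tangent cone at $\z$ has codimension at most $\dim W_0$. The tangent cone must therefore equal $\Gamma$. The associated graded ring of $\cO_{M(A),\z}$ is then a domain, and hence so is $\cO_{M(A),\z}$.\qed

\section{Return to rational points}\label{s:return}

We keep the assumption on $S$ made in \S\ref{s:cone}. The preceding sections will yield points over the tower of constant field extensions, in the following form.

\begin{theorem}\label{t:tower}
Let $U\subset X(L_S)$ be an open set which meets $X(K_S)$. Then $U$ contains a point of $X(K^{(j)})$ for some $j\geq 0$.
\end{theorem}

In \S\ref{s:deduce} we explain why this suffices. Theorem \ref{t:tower} is proved in \S\ref{s:component}, subject to a lemma which is established in \S\ref{s:good}.

\subsection{Deduction of Theorem \ref{t:main}}\label{s:deduce}

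Assume that $X$ has points over every completion of $K$. We are then free to enlarge $S$, and must show that $X(K)$ meets any non-empty open set $\Omega\subset X(K_S)$.

By Lemma \ref{l:psi} and (F1), there are $\x_S\in\hX(K_S)$ and $\bu_S\in K_S^m$ such that $y_S=[\Psi(\x_S,\bu_S)]$ lies in $\Omega$ and the map
$$
X\times\AA^m\dashrightarrow X\times X,\qquad (x,\bu)\mapsto(x,[\Psi(\x,\bu)]),
$$
is smooth at $(x_S,\bu_S)$. It has a local section given by power series over $K_S$. We therefore obtain open neighbourhoods $U$ of $x_S$ and $U'$ of $y_S$ in $X(L_S)$, independent of $j$, with the following property. If $x\in U$ and $y\in U'$ are defined over $K_S^{(j)}$, then $y=[\Psi(\x,\bu)]$ for some $\bu$ with coordinates in $K_S^{(j)}$.

Theorem \ref{t:tower} provides $j$ and a point $x\in U\cap X(K^{(j)})$. Approximating $\bu$ by vectors over $K^{(j)}$, we conclude that
\begin{equation}\label{eq:dense}
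U'\cap X(K_S^{(j)})\ \text{ lies in the closure of }\ X(K^{(j)}).
\end{equation}
If $j=0$ we are done, since $y_S\in U'\cap\Omega$. So it suffices to show that \eqref{eq:dense} descends from $j$ to $j-1$.

Put $E=K^{(j-1)}$ and write $K^{(j)}=E(\theta)$, with $\theta^2\in E$. We wish to approximate $y\in U'\cap X(E_S)$, and by (F1) we may suppose that $y\in X^\circ(E_S)$. Lift $y$ to $Y(E_S)$, and let $\gamma,\kappa$ be as in \S\ref{s:nodal}. For small $\ve\in E_S^*$, the point $a=[\gamma(\ve\theta)]$ lies in $U'\cap X(K_S^{(j)})$. Its conjugate is $\overline a=[\gamma(-\ve\theta)]$. By Lemma~\ref{l:nodal}, the chord map is defined at $(a,\overline a)$ and
$$
a\circ\overline a=\left[\gamma\left(-\frac{\kappa}{\ve^2\theta^2}\right)\right]\to y\qquad(\ve\to 0).
$$
By \eqref{eq:dense}, $a$ is a limit of points $a'\in X(K^{(j)})$. The points $a'\circ\overline{a'}$ belong to $X(E)$ and tend to $a\circ\overline a$. Hence $y$ lies in the closure of $X(E)$, as required.\qed

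\subsection{A component fixed by Frobenius}\label{s:component}

We turn to Theorem \ref{t:tower}. Divide the entries of $\Psi$ by their greatest common divisor in $K(\hX)[\bu]$, and clear denominators in $\x$. This produces a vector $\Phi(\x,\bu)$ of polynomials over $K$, homogeneous of some degree $d\geq1$ in $\bu$, with $F(\Phi)=0$ on $\hX\times\AA^m$. By Lemma \ref{l:psi}(i), there is a dense open set $\cW\subset\hX\times\AA^m$ whose points $(\x,\bu)$ satisfy:
\begin{itemize}
\item[(a)] $\Psi(\x,\cdot)$ is a polynomial multiple of $\Phi(\x,\cdot)$;
\item[(b)] the zero locus of $\Phi(\x,\cdot)$ has codimension at least $2$ in $\AA^m$;
\item[(c)] the map $[\Phi(\x,\cdot)]:\AA^m\dashrightarrow X$ is smooth at $\bu$, and $\Phi(\x,\bu)\neq\0$.
\end{itemize}

By Lemma \ref{l:psi}(ii) and (F1), we can find $(\x_S,\bu_S)\in\cW(K_S)$ such that $\y_S=\Phi(\x_S,\bu_S)$ lies above $U$. Let $\cB$ be a ball with centre $\y_S$ which satisfies \eqref{eq:small}, and is so small that all zeros of $F$ in $\cB$ lie above $U$. Choose an open neighbourhood $\cU\subset\hX(L_S)$ of $\x_S$ and a ball $\cB_1$ with centre $\bu_S$ such that
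$$
\cU\times\cB_1\subset\cW(L_S),\qquad \Phi(\cU\times\cB_1)\subset\cB.
$$
Let $\x(\lambda)$ be the path in $\cU$ given by Lemma \ref{l:path}.

\begin{lemma}\label{l:good}
There are divisors $A$ and $A_1$, admissible for $\cB$ and $\cB_1$ respectively, such that the following hold with $V_1=V(\cB_1,A_1)$.
\begin{itemize}
\item[(i)] We have $\Phi(\x(\lambda),\bu)\in M(A)$ for all $\lambda\in\kb$ and $\bu\in V_1$.
\item[(ii)] The solution $\z=\Phi(\x(1),\bu)$ is good for some $\bu\in V_1$.
\end{itemize}
\end{lemma}

Granting this, (i) defines a morphism $\AA^1\times V_1\to M(A)$ over $\kb$. Its image lies in an irreducible component $Z$ of $M(A)$. The good solution $\z$ belongs to $Z$. It also belongs to the component $\sigma Z$, since
$$
\z=\Phi(\sigma\x(0),\bu)=\sigma\bigl(\Phi(\x(0),\sigma^{-1}\bu)\bigr)
$$
and $V_1$ is stable under $\sigma$. Lemma \ref{l:unique} now gives $\sigma Z=Z$. Thus $Z$ is a geometrically irreducible variety defined over $k$, and by (F5) it has a point over $\FF_{q^{2^j}}$ for some $j$. This point is a zero of $F$ in $\cB$ with coordinates in $K^{(j)}$, which proves Theorem \ref{t:tower}.\qed

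\subsection{Proof of Lemma \ref{l:good}}\label{s:good}

Put $\phi=\Phi(\x(1),\cdot)$. For $w\notin S$, let $\phi_w$ be the reduction of $\pi^{-\ord_w\phi}\phi$ modulo $\pi$. It is non-zero, and by (b) its zero locus has codimension at least $2$ for all but finitely many $w$.

We also claim that $[\phi_w]:\AA^m\dashrightarrow X_w$ is dominant for every $w\notin S$. Let $\x'$ be a multiple of $\x(1)$ with $\ord_w\x'=0$. By (a) and Gauss's lemma, the reduction of $\Psi(\x',\cdot)$ is a polynomial multiple of $\phi_w$. The claim follows on applying Lemma~\ref{l:psi}(i) to $X_w$ and the reduction of $\x'$.

Next we choose the divisors. The vector $\phi$ and its partial derivatives $\partial_i\phi$ are bounded on $\cB_1$. Hence there is a divisor $D_2$, supported on $S$, such that
\begin{equation}\label{eq:bounded}
\ord_w\phi(\bu),\ \ord_w\partial_i\phi(\bu)\ \geq\ N-D_{2,w}\qquad(w\in S,\ \bu\in\cB_1).
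\end{equation}
Let $D_1$ be the modulus of $\cB_1$. Take an admissible $A_1$ such that $A_1-D_1$ and $A_1-D_2$ have degree at least $2g$. The poles of $\Phi(\x(\lambda),\bu)$ outside $S$ are bounded independently of $\lambda\in\kb$ and $\bu\in V_1$. We may therefore take an admissible $A$ so large that (i) holds, and so large that
$$
G=A-dA_1+\sum_{w\notin S}(\ord_w\phi)\,w
$$
satisfies $\deg(G-D_2)\geq 2g$.

For $\bu\in V_1$ and $w\notin S$, let $\bu_w$ be the reduction of $\pi^{A_{1,w}}\bu$. By (F4), each map $\bu\mapsto\bu_w$ is a surjective affine linear map $V_1\to\AA^m_{\kb}$. Consider the closed set
$$
\{(\bu,w)\in V_1\times(C\setminus S):\ \phi_w(\bu_w)=\0\}.
$$
Its fibre above $w$ has codimension at least $1$ in $V_1$ for every $w$, and at least $2$ for all but finitely many $w$. So its dimension is less than $\dim V_1$. A general $\bu\in V_1$ therefore has $\phi_w(\bu_w)\neq\0$ for all $w\notin S$. By dominance, it also has $[\phi_w(\bu_w)]\in X_w^\circ$ at the finitely many $w$ in the support of $G$.

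Fix such a $\bu$ and put $\z=\phi(\bu)$. For $w\notin S$ we have $\ord_w\z=\ord_w\phi-dA_{1,w}$, and $[\z]$ reduces to $[\phi_w(\bu_w)]$. Thus $G$ is the base divisor of $\z$, and it only remains to prove that $H^1(C,\cT')=0$.

Differentiating $F(\phi)=0$ shows that $\partial_i\phi(\bu)\in\TT_\z$. For $w\notin S$ we have
$$
\ord_w\partial_i\phi(\bu)\geq\ord_w\phi-(d-1)A_{1,w}=G_w-A_w+A_{1,w}.
$$
Together with \eqref{eq:bounded}, this shows that multiplication by $\partial_i\phi(\bu)$ maps $\cO(A_1-D_2)$ into $\cT(-G)$. Likewise, multiplication by $\z$ maps $\cO(G-D_2)$ into $\cT\cap L\z$. We obtain a map
$$
\cO(A_1-D_2)^m\oplus\cO(G-D_2)\to\cT'.
$$
By (c), the vectors $\partial_i\phi(\bu)$ and $\z$ span $\TT_\z$ over $L$, so the cokernel has finite support. Since $C$ is a curve, the induced map on $H^1$ is surjective. Its source vanishes by (F4), and therefore $\z$ is good.\qed

\end{document}
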